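\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On the absolute numerical index of Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mart\'{\i}n, Mer\'{\i} and Popov: if
$1<p<\infty$ and $1/p+1/q=1$, then every operator $T$ on $L_p(\mu)$ satisfies
$$
\sup_{\|x\|_p=1}\int |x|^{p-1}|Tx|\,d\mu\ \geq\ p^{-1/p}q^{-1/q}\,\|T\|,
$$
and the constant is optimal as soon as $\dim L_p(\mu)\geq 2$. The inequality
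is obtained by evaluating the integral at an explicit unit vector. The
argument is the same for real and complex scalars, and it needs no convex
decompositions and no approximation.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Given a real or complex Banach space $X$, we write $S_X$ for its unit sphere,
$X^*$ for its dual and $\mathcal L(X)$ for the algebra of its bounded linear
operators. The \emph{numerical radius} of $T\in\mathcal L(X)$ and the
\emph{numerical index} of $X$ are
\begin{align*}
v(T)&=\sup\bigl\{|x^*(Tx)|\,:\ x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\bigr\},\\
n(X)&=\inf\bigl\{v(T)\,:\ T\in\mathcal L(X),\ \|T\|=1\bigr\}.
\end{align*}
The study of $n(X)$ goes back to \cite{DMPW}, and an account of the subject
can be found in \cite{KMP}.

Throughout, $(\Omega,\Sigma,\mu)$ is an arbitrary measure space,
$1<p<\infty$, $q=p/(p-1)$, and the scalars are real or complex unless we say
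otherwise. We identify $L_p(\mu)^*$ with $L_q(\mu)$ through the bilinear
pairing $\int fx\,d\mu$, which is legitimate for every measure
\cite[Theorem~6.15]{Folland}. Thus each $T\in\mathcal L(L_p(\mu))$ has an
adjoint $T^*\in\mathcal L(L_q(\mu))$, determined by
$\int f\,Tx\,d\mu=\int (T^*f)\,x\,d\mu$, and
\begin{equation}\label{eq:norm}
\|T\|=\sup\left\{\Bigl|\int_\Omega f\,Tx\,d\mu\Bigr|\,:\
x\in S_{L_p(\mu)},\ f\in S_{L_q(\mu)}\right\}.
\end{equation}
We put $\kappa_p=p^{-1/p}q^{-1/q}$. By the inequality between the weighted
geometric and arithmetic means,
\begin{equation}\label{eq:kappa}
\lambda^{1/p}(1-\lambda)^{1/q}
=\kappa_p\,(p\lambda)^{1/p}\bigl(q(1-\lambda)\bigr)^{1/q}\leq\kappa_p
\qquad(0\leq\lambda\leq1).
\end{equation}

In order to show that real $L_p(\mu)$ has positive numerical index for
$p\neq2$, Mart\'{\i}n, Mer\'{\i} and Popov \cite{MMP1} introduced the
\emph{absolute numerical radius}
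$$
|v|(T)=\sup\left\{\int_\Omega|x|^{p-1}|Tx|\,d\mu\,:\ x\in S_{L_p(\mu)}\right\}
\qquad\bigl(T\in\mathcal L(L_p(\mu))\bigr)
$$
and proved that $|v|(T)\geq\frac{1}{2\e}\|T\|$. Later they determined the best
constant, that is, the \emph{absolute numerical index}
$$
|n|(L_p(\mu))=\inf\bigl\{|v|(T)\,:\ T\in\mathcal L(L_p(\mu)),\ \|T\|=1\bigr\}.
$$
It equals $\kappa_p$ whenever $\dim L_p(\mu)\geq2$ \cite[Theorem~2.1]{MMP2}.
The purpose of this note is to give a simpler proof of this theorem.

The only earlier proof we know of is the original one. It starts from a vector
$x$ at which $T$ almost attains its norm, and looks for a test vector of
modulus $\max\{|x|,\tau|Tx|\}$, where $\tau>0$ is a parameter. The difficulty
is to choose the signs of that vector. For real scalars, they are obtained from
an inductive lemma on convex decompositions of step functions in vector
lattices, an averaging argument and an approximation
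\cite[Lemma~2.3, Corollaries~2.4 and~2.5]{MMP2}. Complex scalars are handled
by a separate construction, which writes $x$ as the midpoint of two vectors of
the required modulus.

We keep from \cite{MMP2} the idea of a test vector which dominates two given
functions, as well as the operator which shows optimality. The difference is
that we estimate the bilinear form in \eqref{eq:norm}. Once $f$ is fixed,
$z\mapsto\int f\,Tz\,d\mu$ is a \emph{linear} functional, so the best signs
for $z$ can be written down: they are those which make $(T^*f)z$ nonnegative.
This is the familiar way of computing the modulus of a functional on a
function lattice, and here it replaces all the decompositions mentioned above.

Section~\ref{sec:abs} contains the complete proof, which uses nothing beyond
the duality recalled above, H\"older's inequality and \eqref{eq:kappa}. In
Section~\ref{sec:real} we sharpen the estimate for the numerical index of real
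$L_p(\mu)$ which was derived from the theorem in \cite{MMP2}, and in
Section~\ref{sec:open} we comment on what remains open.

\section{The absolute numerical index of $L_p(\mu)$}\label{sec:abs}

\begin{theorem}[Mart\'{\i}n, Mer\'{\i} and Popov]\label{t:main}
Let $1<p<\infty$ and let $\mu$ be any positive measure. In both the real and
the complex case, $|v|(T)\geq\kappa_p\|T\|$ for all
$T\in\mathcal L(L_p(\mu))$. If $\dim L_p(\mu)\geq2$, then
$$
|n|(L_p(\mu))=\kappa_p.
$$
\end{theorem}

\begin{proof}
\emph{The constant cannot be improved.} If $\dim L_p(\mu)\geq2$, there are
disjoint sets $A,B\in\Sigma$ of finite positive measure. The operator
$T_0x=\bigl(\int_Ax\,d\mu\bigr)\mathbf 1_B$ has norm
$\mu(A)^{1/q}\mu(B)^{1/p}>0$. For $x\in S_{L_p(\mu)}$ and
$\lambda=\int_A|x|^p\,d\mu$, H\"older's inequality and \eqref{eq:kappa} give
$$
\int_\Omega|x|^{p-1}|T_0x|\,d\mu
=\Bigl|\int_Ax\,d\mu\Bigr|\int_B|x|^{p-1}\,d\mu
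\leq\|T_0\|\,\lambda^{1/p}(1-\lambda)^{1/q}\leq\kappa_p\|T_0\|.
$$
Hence $|n|(L_p(\mu))\leq\kappa_p$.

\smallskip
\emph{The inequality.} Let $T\in\mathcal L(L_p(\mu))$, $x\in S_{L_p(\mu)}$ and
$f\in S_{L_q(\mu)}$. Put $\theta=|T^*f|/T^*f$ where $T^*f\neq0$ and $\theta=1$
elsewhere, and define
$$
z=\theta\left(\frac{|x|^p}{p}+\frac{|f|^q}{q}\right)^{1/p}.
$$
Then $\|z\|_p^p=\frac1p+\frac1q=1$ and, since $\frac{p-1}{p}=\frac1q$, we have
pointwise
$$
|x|\leq p^{1/p}|z|,\qquad |T^*f|\,|z|=(T^*f)\,z,\qquad
|f|\leq q^{1/q}|z|^{p-1}.
$$
Using these three relations in turn,
\begin{align*}
\Bigl|\int_\Omega f\,Tx\,d\mu\Bigr|
=\Bigl|\int_\Omega (T^*f)\,x\,d\mu\Bigr|
&\leq p^{1/p}\int_\Omega|T^*f|\,|z|\,d\mu
=p^{1/p}\int_\Omega f\,Tz\,d\mu\\
&\leq p^{1/p}q^{1/q}\int_\Omega|z|^{p-1}|Tz|\,d\mu
\leq\frac{|v|(T)}{\kappa_p}.
\end{align*}
Taking the supremum over $x$ and $f$, we get $\kappa_p\|T\|\leq|v|(T)$ from
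\eqref{eq:norm}.
\end{proof}

\begin{remark}
With $z=\theta\max\{|x|^p,|f|^q\}^{1/p}$, the same computation gives
$|\int f\,Tx\,d\mu|\leq|v|(T)\|z\|_p^p$ for all $x\in L_p(\mu)$ and
$f\in L_q(\mu)$. On the other hand,
$\int|x|^{p-1}|Tx|\,d\mu=\int f\,Tx\,d\mu$ for a suitable $f$ with
$|f|^q=|x|^p$. Therefore
$$
|v|(T)=\sup\left\{\Bigl|\int_\Omega f\,Tx\,d\mu\Bigr|\,:\
\int_\Omega\max\{|x|^p,|f|^q\}\,d\mu\leq1\right\}.
$$
This formula is symmetric in $x$ and $f$, so $|v|(T^*)=|v|(T)$.
\end{remark}

\section{The numerical index of real $L_p(\mu)$}\label{sec:real}

In this section the scalars are real, $\ell_p^m$ is the $m$-dimensional
$L_p$-space, and
$$
M_p=\max_{0\leq t\leq1}\frac{|t^{p-1}-t|}{1+t^p}.
$$
Writing $x^\#=|x|^{p-1}\sign(x)$ for the duality map, $v(T)$ is the supremum of
$|\int x^\#Tx\,d\mu|$ over $x\in S_{L_p(\mu)}$. The estimate
$n(L_p(\mu))\geq\kappa_pM_p/6$ of \cite[Corollary~2.6]{MMP2} combines
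Theorem~\ref{t:main} with the inequality $v(T)\geq\frac{M_p}{6}|v|(T)$ of
\cite[Theorem~1]{MMP1}. The partition used in the proof of the latter also
gives a direct reduction to dimension two.

\begin{prop}\label{p:two}
Every operator $T$ on real $L_p(\mu)$ satisfies
$v(T)\geq n(\ell_p^2)\,|v|(T)$.
\end{prop}

\begin{proof}
Fix $x\in S_{L_p(\mu)}$, let $A=\{x^\#Tx\geq0\}$, and put $x_1=x\mathbf 1_A$
and $x_2=x-x_1$. If $x_1=0$ or $x_2=0$, then $\int|x^\#Tx|\,d\mu\leq v(T)$,
which is enough because $n(\ell_p^2)\leq1$. Otherwise, let
$e_j=x_j/\|x_j\|_p$, let $U:\ell_p^2\longrightarrow L_p(\mu)$ be the isometry
$U\alpha=\alpha_1e_1+\alpha_2e_2$, and let $R\in\mathcal L(\ell_p^2)$ have
entries $R_{ij}=\int e_i^\#Te_j\,d\mu$. As $e_1$ and $e_2$ are disjointly
supported, $(U\beta)^\#=\beta_1^\#e_1^\#+\beta_2^\#e_2^\#$, so that
$$
\int_\Omega(U\beta)^\#\,TU\alpha\,d\mu=\beta^\#(R\alpha)
\qquad(\alpha,\beta\in\ell_p^2).
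$$
Taking $\alpha=\beta$ shows that $v(R)\leq v(T)$. Taking the unit vectors
$\alpha=(\|x_1\|_p,\|x_2\|_p)$ and $\beta=(\|x_1\|_p,-\|x_2\|_p)$ shows that
$\int|x^\#Tx|\,d\mu\leq\|R\|$. Hence
$$
n(\ell_p^2)\int_\Omega|x^\#Tx|\,d\mu\leq n(\ell_p^2)\,\|R\|\leq v(R)\leq v(T).
\qedhere
$$
\end{proof}

Together with Theorem~\ref{t:main}, this gives the following.

\begin{corollary}\label{c:real}
In the real case, $n(L_p(\mu))\geq\kappa_p\,n(\ell_p^2)$ for every
$1<p<\infty$ and every positive measure $\mu$.
\end{corollary}

It is proved in \cite{MM} that
$n(\ell_p^2)\geq\max\{2^{-1/p},2^{-1/q}\}M_p$, and in Chiclana's recent
preprint \cite[Theorem~1.1]{Chiclana} that $n(\ell_p^2)=M_p$. With the second
result, Corollary~\ref{c:real} reads $n(L_p(\mu))\geq\kappa_pM_p$.

\section{Open problems}\label{sec:open}

\begin{problem}
{\slshape What is $n(L_p(\mu))$ when $L_p(\mu)$ is infinite-dimensional and
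$p\neq2$?} The values conjectured in \cite[Problem~5.1]{MMP2} were $M_p$ for
real scalars and $\kappa_p$ for complex scalars. Perelmuter \cite{Perelmuter}
has shown that the complex index is strictly smaller than $\kappa_p$, so $|v|$
cannot be replaced by $v$ in Theorem~\ref{t:main} even for complex scalars. He
also reports a result of Colbrook according to which the real index is
strictly smaller than $M_p$.
\end{problem}

\end{document}
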